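# The sharp order of contact for quotient Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas and Misra classified quotients of rank one Hilbert modules by the functions vanishing to order two on a smooth hypersurface. Later work treats all orders and ranks along smooth submanifolds. We classify the quotients by an arbitrary primary ideal sheaf, in every rank, using finitely many pointwise invariants, and we find the exact order needed. For exponent $k$ and rank $r\ge2$ this order is $\max(k,2)+\lceil r/2\rceil$. In particular, the order $r+1$ in the Cowen–Douglas theorem can be replaced by $\lceil r/2\rceil+2$, and by nothing smaller. For non-primary ideal germs, no finite order suffices.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb C^m$ be a bounded domain. Let $\mathcal O_p$ be the ring of holomorphic germs at $p$, with maximal ideal $\mathfrak m_p$. For an ideal $J\subset\mathcal O_p$, put $J^\circ=J\cap\mathbb C[z]$.

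An *analytic Hilbert module of rank $r$* is a Hilbert space $\mathcal M$ of holomorphic maps $\Omega\to\mathbb C^r$ with two properties:

- it is invariant under multiplication by polynomials;
- evaluation at each $p\in\Omega$ is bounded and onto, with kernel $\overline{\mathfrak m_p^\circ\mathcal M}$.

This includes the standard models of Cowen–Douglas tuples and the reproducing kernel modules in which the $\mathbb C^r$-valued polynomials are dense. We write $K$ for the reproducing kernel, and $\cong$ for unitary equivalence of $\mathbb C[z]$-modules. The unitaries we construct intertwine all common multipliers, so the results also hold over the algebra $\mathcal A(\Omega)$ of [DM1].

Let $\mathcal I\subset\mathcal O_\Omega$ be a coherent ideal sheaf with zero set $Z\neq\emptyset$. Put
$$\mathcal M_{\mathcal I}=\{f\in\mathcal M: f_p\in\mathcal I_p\mathcal O_p^r\text{ for all }p\},\qquad \mathcal Q=\mathcal M/\mathcal M_{\mathcal I}.$$
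The *localization of order $N$* at $p\in Z$ is the finite-dimensional Hilbert module
$$\mathcal Q_{p,N}=\mathcal Q\big/\,\overline{(\mathcal I_p+\mathfrak m_p^N)^\circ\mathcal Q}.$$
Objects attached to a second module $\tilde{\mathcal M}$ carry a tilde.

We call $\mathcal I$ *primary* if $Z$ is irreducible and no nonzero local section of $\mathcal O/\mathcal I$ has support nowhere dense in $Z$. Let $\mathcal I_Z$ be the full ideal sheaf of $Z$. By the Nullstellensatz, $\mathcal I_Z^k\subset\mathcal I$ near a given point of $Z$ for some $k$. If $\mathcal I$ is primary, this inclusion then holds everywhere. The least such $k\geq1$ is the *exponent* of $\mathcal I$.

For example, the functions vanishing to order $k$ along an irreducible analytic set, singular or not, form a primary sheaf. The sheaf $\mathcal I=0$ is primary of exponent $1$.

### Previous results

- Douglas and Misra [DM1] classified $\mathcal Q$ for $r=1$ and $\mathcal I=\mathcal I_Z^2$, with $Z$ a smooth hypersurface. Their invariants are three functions on $Z$, called *tan*, *trans* and *angle*. In [DM2] they treated $\mathcal I_Z^k$ for all $k$.
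- Chen and Douglas [ChD] treated all ranks for smooth hypersurfaces. Deb [De] treated $\mathcal I_Z^k$ in all ranks for connected submanifolds of higher codimension. In higher rank these criteria ask for a holomorphic isometry of bundles along $Z$ with additional intertwining properties. Chen [Ch] gave trace invariants for pointwise localizations and a tensorial treatment along submanifolds.
- For $\mathcal I=0$, Cowen and Douglas [CD1, Theorem 1.6] proved that an operator $T\in B_r(\Omega)$ is determined by the unitary equivalence classes of its restrictions to $\ker(T-w)^{r+1}$, $w\in\Omega$. See [CD2] for several variables. They asked whether all the curvature derivatives in their classification are needed. Misra and Shyam Roy [MS] showed that some of them are.

### New results

Put
$$L(1)=0,\qquad L(r)=\lceil r/2\rceil\quad(r\ge2),\qquad N(k,r)=\max(k,2)+L(r).$$

**Theorem A.** *Let $\mathcal M,\tilde{\mathcal M}$ be analytic Hilbert modules of rank $r$, and let $\mathcal I$ be primary of exponent $k$. Put $N=N(k,r)$. Then $\mathcal Q\cong\tilde{\mathcal Q}$ if and only if $\mathcal Q_{p,N}\cong\tilde{\mathcal Q}_{p,N}$ for every $p$ in some nonempty relatively open subset of $Z$.*

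No continuity in $p$ is required of the pointwise unitaries, and $\mathcal Q$ is not assumed to lie in a Cowen–Douglas class. Theorem 5.1 restates the criterion as the equality of finitely many explicit scalar functions. For $r=1$ and a smooth hypersurface, Corollary 5.2 recovers the invariants of [DM1, DM2].

**Corollary B.** *Let $r\geq2$ and $N=\lceil r/2\rceil+2$. Two commuting tuples $T,\tilde T\in B_r(\Omega)$ are unitarily equivalent if and only if their restrictions to*
$$\bigcap_{|\alpha|=N}\ker(T-w)^\alpha\quad\text{and}\quad\bigcap_{|\alpha|=N}\ker(\tilde T-w)^\alpha$$
*are unitarily equivalent for every $w$ in some nonempty open subset of $\Omega$.*

This improves the Cowen–Douglas order $r+1$ for every $r\ge4$.

**Theorem C.**

(a) *For every $k,r\geq1$, Theorem A fails with $N(k,r)-1$ in place of $N(k,r)$, already for $\mathcal I=(z_2^k)$ on the bidisc. For every $r\geq2$, the order in Corollary B is optimal, already for single operators in $B_r(\mathbb D)$.*

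(b) *Let $I\subset\mathcal O_0$ be a proper ideal that is not primary. On any sufficiently small polydisc about $0$, let $\mathcal I$ be the sheaf defined by generators of $I$. For every $N$ there are rank one modules with $\mathcal Q_{p,N}\cong\tilde{\mathcal Q}_{p,N}$ for all $p\in Z$, but $\mathcal Q\not\cong\tilde{\mathcal Q}$.*

This answers the question of Cowen and Douglas when derivatives are counted by the order of localization, which bounds holomorphic and antiholomorphic derivatives separately. We do not determine the least *total* order of derivatives.

We use normalized kernels [CS], Noetherian operators in the sense of Ehrenpreis and Palamodov [Pa], and the chains of matrix algebras of [CD1, CD2]. The main new step is Proposition 4.1. It shows that a numerical measure of such a chain grows on average by at least two per step, unless a rigidity argument in the style of Calabi [Ca] applies.

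## 2. Normalized kernels

For a proper ideal $J\subset\mathcal O_p$, let $\mathcal M_J=\{f\in\mathcal M:f_p\in J\mathcal O_p^r\}$. Let $J^\perp$ be the space of finite-order functionals $f\mapsto\sum c_\alpha\partial^\alpha f(p)$ that annihilate $J$. By Krull's intersection theorem their common kernel is $J$. In particular, $\mathcal M_J$ is closed.

**Lemma 2.1.** *If $J\supset\mathfrak m_p^N$, the map $\mathcal M\to(\mathcal O_p/J)^r$ is onto, and $\mathcal M_J=\overline{J^\circ\mathcal M}$.*

*Proof.* Choose $f_1,\dots,f_r\in\mathcal M$ whose values at $p$ form a basis. Their germs form a basis of $\mathcal O_p^r$, which gives surjectivity.

Put $\mathfrak a=\mathfrak m_p^\circ$. From $\mathcal M=\operatorname{span}\{f_i\}+\overline{\mathfrak a\mathcal M}$ we get
$$\overline{\mathfrak a^j\mathcal M}=\operatorname{span}\{(z-p)^\alpha f_i:|\alpha|=j\}+\overline{\mathfrak a^{j+1}\mathcal M}.$$
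So $\overline{\mathfrak a^N\mathcal M}$ has codimension at most $\dim(\mathcal O_p/\mathfrak m_p^N)^r$. It is contained in $\mathcal M_{\mathfrak m_p^N}$, and therefore equals it. Both $\mathcal M_J$ and $\overline{J^\circ\mathcal M}$ contain this subspace, and they have the same image in $(\mathcal O_p/\mathfrak m_p^N)^r$. ∎

Consequently $\mathcal Q_{p,N}=\mathcal M/\mathcal M_J$ for $J=\mathcal I_p+\mathfrak m_p^N$.

Let $E$ be the trivial bundle $\Omega\times\mathbb C^r$ with metric $\langle\xi,\eta\rangle_p=\eta^*K(p,p)^{-1}\xi$. For $z,w$ near $p$, define the normalized kernel
$$R_p(z,w)=K(p,p)K(z,p)^{-1}K(z,w)K(p,w)^{-1}\in\operatorname{End}E_p .$$
Its adjoint for the metric of $E_p$ is $R_p(w,z)$.

For functionals $\lambda,\mu$, the expression $\lambda\bar\mu R_p$ means that $\lambda$ acts in $z$ and $\bar\mu$ acts in $w$, where $\bar\mu(\bar f)=\overline{\mu(f)}$. If $J$ has finite codimension, we write $\equiv$ for equality of matrices over $(\mathcal O_p/J)\otimes\overline{(\mathcal O_p/J)}$. This is the same as equality after applying every $\lambda\bar\mu$ with $\lambda,\mu\in J^\perp$.

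**Lemma 2.2.** *Suppose that a unitary $U:E_p\to\tilde E_p$ satisfies*
$$\lambda\bar\mu\tilde R_p=U(\lambda\bar\mu R_p)U^{-1}\qquad(\lambda,\mu\in J^\perp).$$
*Then $\mathcal M/\mathcal M_J\cong\tilde{\mathcal M}/\tilde{\mathcal M}_J$. The converse holds if $J$ has finite codimension.*

*Proof.* Put $\Psi(z)=K(p,p)K(z,p)^{-1}$. For $\lambda\in J^\perp$ and $\xi\in E_p$, let $v_{\lambda,\xi}\in\mathcal M$ represent the functional $f\mapsto\langle\lambda(\Psi f),\xi\rangle_p$. These vectors span a dense subspace of $\mathcal M\ominus\mathcal M_J$. Since $\Psi(z)K(z,w)\Psi(w)^*=R_p(z,w)K(p,p)$, we have
$$\langle v_{\mu,\eta},v_{\lambda,\xi}\rangle=\langle(\lambda\bar\mu R_p)\eta,\xi\rangle_p .$$
So $v_{\lambda,\xi}\mapsto\tilde v_{\lambda,U\xi}$ extends to a unitary. It intertwines the module actions because $M_g^*v_{\lambda,\xi}=v_{\lambda(g\,\cdot),\xi}$ for every multiplier $g$.

Conversely, by Lemma 2.1 both quotients are $(\mathcal O_p/J)^r$ as algebraic modules. A unitary module map is therefore multiplication by an invertible matrix germ $\Phi$. For an orthonormal basis $(f_i)$ of the quotient, $K\equiv\sum f_i(z)f_i(w)^*$. Hence $\tilde K\equiv\Phi(z)K\Phi(w)^*$. It follows that $U=\Phi(p)$ is unitary from $E_p$ to $\tilde E_p$, and substitution gives $\tilde R_p\equiv UR_pU^{-1}$. ∎

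If $\mathcal I$ is primary, then
$$\mathcal M_{\mathcal I}=\mathcal M_{\mathcal I_p}\qquad\text{for every }p\in Z. \tag{2.1}$$
Indeed, if $f\in\mathcal M_{\mathcal I_p}$, the support of $f$ in $(\mathcal O/\mathcal I)^r$ is an analytic subset of $Z$ that misses $p$. It is nowhere dense in $Z$, hence empty.

## 3. The invariants and their derivatives

Let $\mathcal I$ be primary of exponent $k$, and let $n=\dim Z$. Inside any given nonempty open subset of $Z$, choose a small open set $W$ of regular points. Choose holomorphic coordinates $(x,y)\in\mathbb C^n\times\mathbb C^{m-n}$ near $W$ in which $Z=\{y=0\}$. *Shrinking* $W$ will mean replacing it by a suitable nonempty connected open subset.

Through the projection $(x,y)\mapsto x$, the sheaf $\mathcal I_Z/\mathcal I$ is a coherent $\mathcal O_W$-module, generated by the $y^\gamma$ with $1\le|\gamma|<k$. After shrinking it is free, with basis $g_1,\dots,g_\ell$. Put $g_0=1$. Every holomorphic germ $f$ then has a unique expansion
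$$f=\sum_{a=0}^\ell\lambda^a(f)(x)\,g_a\pmod{\mathcal I}.$$
Here $\lambda^0f=f|_{y=0}$. By Taylor's formula, for $a\geq1$ we have
$$\lambda^af=\sum_{1\le|\gamma|<k}c_{a\gamma}(x)\,\partial_y^\gamma f|_{y=0}$$
with holomorphic coefficients. Write $\partial_i=\partial/\partial x_i$, and define the finite sets
$$\Lambda_j=\{\partial_x^\alpha\lambda^0:|\alpha|\le j+1\}\cup\{\partial_x^\alpha\lambda^a:a\ge1,\ |\alpha|\le j\}.$$
Let $\lambda_p$ denote $\lambda$ followed by evaluation at $p\in W$. We need three properties.

1. If $\lambda\in\Lambda_j$, then $\lambda_p$ annihilates $\mathcal I_p+\mathfrak m_p^{\max(k,2)+j}$, because $\lambda$ has order less than $\max(k,2)+j$.
2. The $\lambda_p$ with $\lambda\in\bigcup_j\Lambda_j$ span $\mathcal I_p^\perp$. Indeed, a functional in $\mathcal I_p^\perp$ depends only on finitely many Taylor coefficients of the functions $\lambda^a(f)$.
3. For $\mu\in\Lambda_j$ there are holomorphic functions $c^\mu_{\mu'\mu''}$ on $W$ such that
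$$\mu(fg)=\sum_{\mu',\mu''\in\Lambda_j}c^\mu_{\mu'\mu''}\,\mu'(f)\,\mu''(g).$$
This follows by differentiating $\lambda^0(fg)=\lambda^0(f)\lambda^0(g)$ and the identities for $\lambda^a(fg)$ given by the multiplication table of the $g_a$.

Define smooth sections of $\operatorname{End}E|_W$ by
$$R_{\lambda,\mu}(p)=\lambda_p\bar\mu_pR_p .$$
Then $R_{\lambda^0,\lambda^0}=1$, and the metric adjoint of $R_{\lambda,\mu}$ is $R_{\mu,\lambda}$.

Put $\Gamma_i(z,w)=\partial_iK(z,w)\,K(z,w)^{-1}$, the derivative acting on $z$. The Chern connection of $E|_W$ is $\nabla_i=\partial_i-\Gamma_i(p,p)$, $\nabla_{\bar i}=\bar\partial_i$. Its curvature components are $F_{i\bar l}=[\nabla_i,\nabla_{\bar l}]=\bar\partial_l\Gamma_i$.

**Lemma 3.1.** *We have $F_{i\bar l}=R_{\partial_i\lambda^0,\partial_l\lambda^0}$. For $\lambda\in\Lambda_a$ and $\mu\in\Lambda_b$,*
$$\nabla_iR_{\lambda,\mu}=R_{\partial_i\lambda,\mu}-\sum_{\mu',\mu''\in\Lambda_b}\overline{c^\mu_{\mu'\mu''}}\;R_{\lambda,\mu'}\,R_{\partial_i\lambda^0,\mu''}.\tag{3.1}$$

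*Proof.* Differentiating in $z$ gives
$$(\partial_iR_p)(p,w)=\Gamma_i(p,w)-\Gamma_i(p,p),$$
which proves the first assertion.

Now fix $z,w$ and differentiate in the base point $p$. Since $K(z,p)$ is antiholomorphic in $p$, the ordinary derivative of $R_p(z,w)$ is $\Gamma_i(p,p)R_p-R_p\Gamma_i(p,w)$. Its covariant derivative is therefore
$$R_p(z,w)\big(\Gamma_i(p,p)-\Gamma_i(p,w)\big)=-R_p(z,w)\,(\partial_iR_p)(p,w).$$
Applying $\lambda_p\bar\mu_p$ and property 3 gives the sum in (3.1). The dependence of $\lambda_p$ on $p$ contributes $R_{\partial_i\lambda,\mu}$. The functional $\bar\mu_p$ is antiholomorphic in $p$ and contributes nothing. ∎

## 4. Chains of matrix algebras

In this section $E,\tilde E$ are Hermitian bundles of rank $r$ with metric connections on an open set $W\subset\mathbb C^n$. Let $\mathscr S=C^\infty(W,\mathbb C)$. Let $\mathfrak E$ be the algebra of smooth sections of $\operatorname{End}E\oplus\operatorname{End}\tilde E$, with $*$ denoting the metric adjoint. It carries the trace
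$$\tau(a\oplus\tilde a)=\operatorname{tr}a-\operatorname{tr}\tilde a .$$

Modules and algebras in $\mathfrak E$ are always $\mathscr S$-submodules. A product of modules means the set of finite sums of products. When $W$ is shrunk, each module is replaced by the one its restrictions generate.

The symbol $\nabla$ stands for any of the derivations $\nabla_i,\nabla_{\bar i}$, and $F_{i\bar l}\in\mathfrak E$ is the curvature. A module is *parallel* if it is stable under every $\nabla$, and *null* if $\tau$ vanishes on it. We use the identities $(\nabla_ia)^*=\nabla_{\bar i}(a^*)$ and $P(\nabla P)P=0$, where $P$ is a projection.

**Proposition 4.1.** *Let $\mathcal A_0\subset\mathcal A_1\subset\cdots$ be unital $*$-algebras in $\mathfrak E$ such that, for all $i,l,j$,*
$$F_{i\bar l}\in\mathcal A_0,\qquad\nabla_i\mathcal A_j\subset\mathcal A_{j+1},\qquad\nabla_{\bar l}\nabla_i\mathcal A_j\subset\mathcal A_{j+1}.$$
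*If $\mathcal A_{L(r)}$ is null, then after shrinking $W$ the algebra $\mathcal A_0$ is contained in a parallel null $*$-algebra.*

Taking adjoints shows that the hypotheses are symmetric under exchanging all barred and unbarred derivatives.

### 4.1. A rigidity lemma

For a projection $P\in\mathfrak E$, let $F^P_{i\bar l}$ be the curvature of the compressed connection on its range. If $P\le\pi$ are projections and $q=\pi-P$, the Gauss equation reads
$$F^P_{i\bar l}=PF^\pi_{i\bar l}P+P(\nabla_iP)q(\nabla_{\bar l}P)P-P(\nabla_{\bar l}P)q(\nabla_iP)P.\tag{4.1}$$
For any two projections $\pi,P$, the induced connection on $\pi\mathfrak EP$ is $D\xi=\pi(\nabla\xi)P$. It satisfies
$$[D_i,D_{\bar l}]\xi=F^\pi_{i\bar l}\,\xi-\xi F^P_{i\bar l}.\tag{4.2}$$
Statements about $F^P$ refer to all its components.

Call a module $\mathcal H\subset\mathfrak EP$ *$P$-isometric* if $\mathcal H^*\mathcal H\subset\mathscr SP$. Then $\mathcal H\mathcal H^*$ is a $*$-algebra and $\mathcal H\mathcal H^*\mathcal H\subset\mathcal H$. Moreover,
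$$\tau(P)=0\ \text{ and }\ (\nabla\mathcal H)P\subset\mathcal H\quad\Longrightarrow\quad\mathcal H\mathcal H^*\text{ is null and parallel}.\tag{4.3}$$
This follows from $\tau(\xi\eta^*)=\tau(\eta^*\xi)$ and $\nabla_i(\xi\eta^*)=((\nabla_i\xi)P)\eta^*+\xi((\nabla_{\bar i}\eta)P)^*$.

**Lemma 4.2.** *Let $\mathcal H\subset\pi\mathfrak EP$ be $P$-isometric, with $F^P\in\mathscr SP$ and $F^\pi\in\mathscr S\pi+\mathcal H\mathcal H^*$. Suppose that $\mathcal H$ is stable under all $D_{\bar l}$, or under all $D_i$. Then $\mathcal H$ is contained in a $P$-isometric module $\hat{\mathcal H}\subset\pi\mathfrak EP$ that is stable under both.*

*Proof.* By symmetry, assume stability under the $D_{\bar l}$. Put $\mathcal H^+=\mathcal H+\sum_i\mathscr S\,D_i\mathcal H$, and let $\xi,\eta\in\mathcal H$. By (4.2),
$$D_{\bar l}D_i\eta=D_iD_{\bar l}\eta-F^\pi_{i\bar l}\eta+\eta F^P_{i\bar l}\in\mathcal H^+ .$$
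So $\mathcal H^+$ is stable under the $D_{\bar l}$. Next,
$$\xi^*D_i\eta=P\nabla_i(\xi^*\eta)P-(D_{\bar i}\xi)^*\eta\in\mathscr SP,$$
so $\mathcal H^*\mathcal H^+\subset\mathscr SP$. Finally,
$$(D_l\xi)^*D_i\eta=P\nabla_{\bar l}(\xi^*D_i\eta)P-\xi^*D_{\bar l}D_i\eta\in\mathscr SP .$$
Thus $\mathcal H^+$ satisfies the same hypotheses as $\mathcal H$. Iterate and take the union. ∎

### 4.2. Blocks

After shrinking, any unital $*$-algebra $\mathcal A\subset\mathfrak E$ has a basis of smooth matrix units. To see this, first shrink so that $\mathcal A$ consists of the sections of a subbundle. Choose a self-adjoint section and a point that maximize the number of distinct eigenvalues. Near that point, the spectral projections of the section are smooth and minimal in $\mathcal A$. For two such projections $P,P'$, the bundle $P\mathcal AP'$ has rank $0$ or $1$. Normalizing nonvanishing sections of these bundles gives the matrix units.

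We then write $\mathcal A\cong\bigoplus_sM_{d_s}(\mathscr S)$, call the summands *blocks*, and put
$$\nu(\mathcal A)=\sum_s(d_s-1).$$

Let $\mathcal A\subset\mathcal B$ be two such algebras, with minimal central projections $\pi_s$ and $c_t$ respectively. Let $m_{st}$ be the multiplicity of block $s$ in block $t$. Put $a_s=\sum_tm_{st}\geq1$ and $b_t=\sum_sm_{st}\geq1$. Block $t$ has size $\sum_sm_{st}d_s$, so
$$\nu(\mathcal B)-\nu(\mathcal A)=\sum_s(d_s-1)(a_s-1)+\sum_t(b_t-1).\tag{4.4}$$

Call block $t$ *inert* if $b_t=1$ and the unique $s$ with $m_{st}=1$ satisfies $(d_s-1)(a_s-1)=0$. An inert block is central in $\mathcal B$ if $d_s=1$, and equals $\pi_s\mathcal A$ if $a_s=1$. In either case $[c_t\mathcal B,\mathcal A]\subset\mathcal A$.

Suppose also that $\nabla\mathcal A\subset\mathcal B$. If $\epsilon^s_{ab}$ are the matrix units of $\mathcal A$, put $\theta=\sum_{s,a}(\nabla\epsilon^s_{a1})\epsilon^s_{1a}\in\mathcal B$. The Leibniz rule gives $\nabla\epsilon^s_{ab}=[\theta,\epsilon^s_{ab}]$. Hence
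$$\nabla a\in\mathcal A+[\mathcal B,a]\qquad(a\in\mathcal A).\tag{4.5}$$

### 4.3. Proof of Proposition 4.1

If $r=1$, the null algebra $\mathcal A_0$ equals $\mathscr S1$, which is parallel.

Let $r\ge2$ and $L=\lceil r/2\rceil$. Shrink so that $\mathcal A_0,\dots,\mathcal A_{L+1}$ have smooth matrix units. Further shrinking does not change their block sizes or multiplicities. Assume, for a contradiction:

> (∗) On no nonempty open subset of $W$ is $\mathcal A_0$ contained in a parallel null $*$-algebra.

Put $\delta_j=\nu(\mathcal A_{j+1})-\nu(\mathcal A_j)$.

**Claim.** *For $0\le j<L$, either $\delta_j\ge2$, or else $\delta_j=1$, $\delta_{j+1}\ge3$, and $\mathcal A_{j+1}$ has at least three blocks.*

The Claim finishes the proof as follows. Pair each $\delta_j=1$ having $j\le L-2$ with its successor. We find that either $\nu(\mathcal A_L)\ge2L$, or $\nu(\mathcal A_L)\ge2L-1$ and $\mathcal A_L$ has at least three blocks. In both cases the block sizes of $\mathcal A_L$ sum to at least $2L+1>r$. But $\mathcal A_L$ acts faithfully on $E$: if $a=0\oplus\tilde a\in\mathcal A_L$, then $\tau(a^*a)=0$ forces $\tilde a=0$. So the block sizes sum to at most $r$, a contradiction.

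*Proof of the Claim.* Write $\mathcal A=\mathcal A_j$, $\mathcal B=\mathcal A_{j+1}$ and $\mathcal C=\mathcal A_{j+2}$. The algebra $\mathcal B$ is null. Let $\mathcal A^\sharp\subset\mathcal B$ be the algebra generated by $\mathcal A$ and the unbarred derivatives $\nabla_i\mathcal A$. By hypothesis,
$$\nabla_{\bar l}\mathcal A^\sharp\subset\mathcal B.\tag{4.6}$$

If $\delta_j=0$, all blocks of $\mathcal B$ are inert. Then $\mathcal A$ is parallel by (4.5), contrary to (∗).

Suppose $\delta_j=1$. Exactly one term in (4.4) is nonzero, so there are two cases.

- **Case I.** One block $s$ has $d_s=a_s=2$, and every $b_t$ is $1$. Put $e=\pi_s$.
- **Case II.** One block $t$ has $b_t=2$. Put $c=c_t$, and let $e$ be the sum of the $\pi_s$ with $m_{st}>0$.

In both cases $e\in\mathcal A$ is central in $\mathcal B$. It commutes with $\nabla e\in\mathcal B$, which forces $\nabla e=0$. All blocks of $\mathcal B$ under $1-e$ are inert, so $(1-e)\mathcal A$ is parallel by (4.5). By (∗), therefore:

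> (∗∗) Even after shrinking, $e\mathcal A$ is contained in no parallel null $*$-algebra in $e\mathfrak Ee$.

In particular, $e\mathcal A$ is not parallel.

**Case I is impossible.** Here $e\mathcal A\subset e\mathcal B$ is the diagonal inclusion $M_2\subset M_2\oplus M_2$. In each fibre, the quotient is a simple $e\mathcal A$-bimodule. Since $e\mathcal A$ is $*$-closed and not parallel, some $\nabla_ia$ with $a\in e\mathcal A$ has nonzero image in this quotient. After shrinking, $e\mathcal A^\sharp=e\mathcal B$. By (4.6) and its adjoint, $e\mathcal B$ is parallel. This contradicts (∗∗).

**Case II.** Since $e\mathcal A\ne\mathscr Se$, the block $c\mathcal B$ receives two distinct blocks of $\mathcal A$. Indeed, a block of multiplicity two would have size one, because the first sum in (4.4) vanishes.

Write $e=\pi+\pi'$ for the central projections of these two blocks, and put
$$q=\pi(1-c),\qquad q'=\pi'(1-c).$$
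The vanishing of the first sum in (4.4) also shows that $q\neq0$ implies $\pi\mathcal A=\mathscr S\pi$, and likewise for $q'$. All blocks of $\mathcal B$ under $q+q'$ have size one. If either of $q,q'$ is zero, choose the labels so that $q=0$.

We have
$$e\mathcal B=e\mathcal A+\pi'\mathcal B\pi+\pi\mathcal B\pi'+(q+q')\mathcal B,$$
and the last summand is central in $\mathcal B$. By (4.5), $\nabla(e\mathcal A)\subset e\mathcal A+\pi'\mathcal B\pi+\pi\mathcal B\pi'$. Since $e\mathcal A$ is $*$-closed and not parallel, $\pi'(\nabla a)\pi\ne0$ for some $a\in e\mathcal A$ and some derivative $\nabla$. By the symmetry of the hypotheses, we may assume this derivative is unbarred. Each fibre of $\pi'\mathcal B\pi$ is a simple bimodule over the fibre of $\mathcal A$. So, after shrinking,
$$\pi'\mathcal B\pi\subset\mathcal A^\sharp.\tag{4.7}$$

*Step 1: $q=0$ is impossible.* Suppose $q=0$, so that $\pi\mathcal B\pi=\pi\mathcal A$. Let $P$ be a minimal projection of $\pi\mathcal A$. It is minimal in $\mathcal B$, so $\mathcal H=\mathcal BP$ is $P$-isometric, and $\mathcal H\mathcal H^*=c\mathcal B$.

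By (4.7), $\mathcal H=\pi\mathcal AP+\pi'\mathcal BP\subset\mathcal A^\sharp$. Hence $(\nabla_{\bar l}\mathcal H)P\subset\mathcal H$ by (4.6). By (4.1) for $P\le1$, we have $F^P\in P\mathcal BP=\mathscr SP$. Also $F^e=eF\in e\mathcal A\subset\mathscr Se+c\mathcal B$.

Apply Lemma 4.2 in $e\mathfrak EP$. Since $e$ is parallel, (4.3) shows that $\mathscr Se+\hat{\mathcal H}\hat{\mathcal H}^*$ is a parallel null $*$-algebra. It contains $e\mathcal A$, contrary to (∗∗).

*Step 2: the remaining configuration.* Now $q,q'\ne0$, so $\mathcal B$ has at least three blocks. We have $e\mathcal A=\mathscr S\pi+\mathscr S\pi'$. The block $c\mathcal B\cong M_2(\mathscr S)$ has matrix units
$$P=c\pi,\qquad P'=c\pi',\qquad u,\qquad u^*,\qquad\text{with }u^*u=P,\ uu^*=P'.$$
Since $\nabla\pi=-\nabla\pi'\in\mathscr Su+\mathscr Su^*$, equation (4.1) gives
$$F^\pi\in\mathscr S\pi+\mathscr SP,\qquad F^{\pi'}\in\mathscr S\pi'+\mathscr SP'.\tag{4.8}$$
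By (4.6) and (4.7), both $\nabla_{\bar l}u$ and $\nabla_i(u^*)$ lie in $\mathcal B$. Hence
$$\pi'(\nabla_{\bar l}u)P\in\mathscr Su,\qquad\pi(\nabla_i(u^*))P'\in\mathscr Su^*.\tag{4.9}$$
Differentiating $u^*u=P$ gives $u^*(\nabla_iu)P=-P(\nabla_i(u^*))u\in\mathscr SP$. Together with (4.9) and (4.2), this gives
$$P'(\nabla u)P\in\mathscr Su\ \text{ for every }\nabla,\qquad F^{P'}u-uF^P\in\mathscr Su.\tag{4.10}$$
In particular, $F^P\in\mathscr SP$ if and only if $F^{P'}\in\mathscr SP'$.

*Step 3: $F^P$ and $F^{P'}$ are not scalar.* Suppose they are. By (4.8) and (4.9), Lemma 4.2 applies to $\mathscr Su\subset\pi'\mathfrak EP$ and to $\mathscr Su^*\subset\pi\mathfrak EP'$. Call the resulting modules $\hat{\mathcal H}_1$ and $\hat{\mathcal H}_2$, and put
$$\mathcal H=\hat{\mathcal H}_1+\hat{\mathcal H}_2u\subset e\mathfrak EP .$$
The two summands have orthogonal ranges, so $\mathcal H$ is $P$-isometric. It contains $u$ and $P$, so $\nabla\pi,\nabla\pi'\in\mathcal H\mathcal H^*$.

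By (4.10), $\hat{\mathcal H}_2u$ is stable under $\xi\mapsto\pi(\nabla\xi)P$. For $\xi\in\hat{\mathcal H}_2u$ we therefore have
$$(\nabla\xi)P=\pi(\nabla\xi)P+(\nabla\pi)\xi\in\mathcal H.$$
The same argument with $\pi'$ applies to $\xi\in\hat{\mathcal H}_1$. By (4.3), $\mathscr S\pi+\mathscr S\pi'+\mathcal H\mathcal H^*$ is a parallel null $*$-algebra. This contradicts (∗∗).

*Step 4: $\delta_{j+1}\geq3$.* Apply (4.4) to $\mathcal B\subset\mathcal C$. By (4.1), $F^P\in P\mathcal CP$. Since $F^P$ is not scalar, $P$ is not minimal in $\mathcal C$. Thus the size two block $c\mathcal B$ has total multiplicity at least two in $\mathcal C$, and the first sum in (4.4) is at least $1$.

By (4.8), $PF^\pi P$ is scalar. Equation (4.1) for $P\le\pi$ then forces $q\mathcal CP\ne0$. Likewise $q'\mathcal CP'\ne0$. So $c\mathcal B$ shares a block of $\mathcal C$ with a block under $q$, and also shares one with a block under $q'$. Whether or not these two blocks of $\mathcal C$ coincide, the second sum in (4.4) is at least $2$.

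This proves the Claim and the proposition. ∎

## 5. The classification

Theorem A follows from the next statement, since $W$ can be chosen inside any nonempty open subset of $Z$.

**Theorem 5.1.** *Let $\mathcal I$ be primary of exponent $k$, let $W$ be as in Section 3, and put $L=L(r)$. The following are equivalent.*

1. *$\mathcal Q\cong\tilde{\mathcal Q}$.*
2. *$\mathcal Q_{p,N(k,r)}\cong\tilde{\mathcal Q}_{p,N(k,r)}$ for all $p\in W$.*
3. *For all $s\le2r^2$ and all $\lambda_1,\mu_1,\dots,\lambda_s,\mu_s\in\Lambda_L$,*
$$\operatorname{tr}(R_{\lambda_1,\mu_1}\cdots R_{\lambda_s,\mu_s})=\operatorname{tr}(\tilde R_{\lambda_1,\mu_1}\cdots\tilde R_{\lambda_s,\mu_s})\quad\text{on }W.$$

*Proof.* The implication (1)⇒(2) follows from the definition of localization. The implication (2)⇒(3) follows from Lemma 2.2 and property 1 of Section 3.

Assume (3). Let $\mathcal A_{a,b}\subset\mathfrak E$ be the algebra generated by the sections $R_{\lambda,\mu}\oplus\tilde R_{\lambda,\mu}$ with $\lambda\in\Lambda_a$ and $\mu\in\Lambda_b$. Then $\mathcal A_{a,b}^*=\mathcal A_{b,a}$.

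The coefficients in (3.1) are the same for both modules, and $\Lambda_{a+1}=\Lambda_a\cup\bigcup_i\partial_i\Lambda_a$. So (3.1) shows that $\mathcal A_{a+1,b}$ is generated by $\mathcal A_{a,b}$ and the $\nabla_i\mathcal A_{a,b}$. Taking adjoints, $\mathcal A_{a,b+1}$ is generated by $\mathcal A_{a,b}$ and the $\nabla_{\bar i}\mathcal A_{a,b}$. By Lemma 3.1, $\mathcal A_{0,0}$ contains the curvature. Thus $\mathcal A_j=\mathcal A_{j,j}$ is a chain as in Proposition 4.1.

Each fibre of $\mathcal A_L$ has dimension at most $2r^2$, so it is spanned by words of length at most $2r^2$ in the generators. By (3), $\mathcal A_L$ is null. After shrinking, Proposition 4.1 gives a parallel null $*$-algebra $\mathcal P\supset\mathcal A_0$. Being parallel, $\mathcal P$ contains every $\mathcal A_{a,b}$.

Fix a point $p$ of the smaller set. The finite-dimensional $C^*$-algebra $\mathcal P(p)$ acts on $E_p$ and on $\tilde E_p$ with equal characters. These representations are therefore unitarily equivalent. So a single unitary intertwines $R_{\lambda,\mu}(p)$ with $\tilde R_{\lambda,\mu}(p)$ for all $\lambda,\mu\in\bigcup_j\Lambda_j$.

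By property 2 of Section 3 and Lemma 2.2, $\mathcal M/\mathcal M_{\mathcal I_p}\cong\tilde{\mathcal M}/\tilde{\mathcal M}_{\mathcal I_p}$. By (2.1), this is (1). ∎

**Corollary 5.2.** *If $r=1$, then $\mathcal Q\cong\tilde{\mathcal Q}$ if and only if*
$$\lambda_p\bar\mu_p\log K=\lambda_p\bar\mu_p\log\tilde K$$
*for all $p\in W$ and all $\lambda,\mu\in\{\partial_1\lambda^0,\dots,\partial_n\lambda^0,\lambda^1,\dots,\lambda^\ell\}$.*

*Proof.* By property 3 of Section 3, the functionals $\lambda_p$ with $\lambda\in\Lambda_0$ span $J^\perp$ for an ideal $J$ of finite codimension. Condition (3) of Theorem 5.1 says that $R_p\equiv\tilde R_p$ for this ideal, or equivalently that $\log R_p\equiv\log\tilde R_p$. Now
$$\log R_p=\log K(z,w)-\log K(z,p)-\log K(p,w)+\log K(p,p).$$
So $\lambda_p\bar\mu_p\log R_p$ is zero if $\lambda$ or $\mu$ is $\lambda^0$, and equals $\lambda_p\bar\mu_p\log K$ otherwise. ∎

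For a smooth hypersurface and $\mathcal I=(y^k)$, take $\lambda^a=\partial_y^a/a!$ on $y=0$. This gives the invariants of [DM2]. For $k=2$ they are the tangential, transverse and mixed components of the curvature, which is the form that *tan*, *trans* and *angle* take in [DM2].

*Proof of Corollary B.* Choose a small ball in the given open set. By [CS], $T$ and $\tilde T$ are unitarily equivalent to the adjoints of the coordinate multiplications on analytic Hilbert modules of rank $r$ over the conjugate ball. In this model, $\bigcap_{|\alpha|=N}\ker(T-w)^\alpha$ is the orthogonal complement of $(\mathfrak m_{\bar w}^N)^\circ\mathcal M$. Apply Theorem A with $\mathcal I=0$. ∎

## 6. Sharpness

### 6.1. A supply of modules

Let $\kappa$ be the Szegő kernel of $\mathbb D^m$. Let
$$G(z,w)=1+\sum G_{\alpha\beta}z^\alpha\bar w^\beta$$
be an $r\times r$ matrix function with $G(z,w)^*=G(w,z)$ and $\sum\|G_{\alpha\beta}\|<1$. The operator $A=1+\sum M_z^\alpha M_z^{*\beta}\otimes G_{\alpha\beta}$ on $H^2(\mathbb D^m)\otimes\mathbb C^r$ is positive and invertible. With the equivalent inner product $\langle A^{-1}f,g\rangle$, this space has reproducing kernel $\kappa G$. It is an analytic Hilbert module of rank $r$. For $m=1$, its operator $M_z^*$ is similar to the backward shift of multiplicity $r$, and so lies in $B_r(\mathbb D)$.

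The normalized kernel of $\kappa G$ is $R_p^\kappa R_p^G$, where each factor is given by the formula for $R_p$. When two such modules are compared by Lemma 2.2, the common scalar factor cancels. It is therefore enough to compare the $R_p^G$.

### 6.2. Two cyclic shifts

The following construction is modelled on the associated families of cyclic Toda solutions; compare [BPW].

Let $r\ge2$ and $j=\lceil r/2\rceil-1$, so that $2j<r$. Let $(v_i)_{i\in\mathbb Z/r}$ be an orthonormal basis of $\mathbb C^r$, and let $\Pi$ be the projection onto $\mathbb Cv_0$. Given positive weights $\beta_i$, define $Bv_i=\beta_iv_{i+1}$. Define $\tilde B$ by replacing $\beta_j$ with $\sqrt{-1}\,\beta_j$.

**(α)** *If $X,Y$ are words in $B,B^*$, each containing at most $j$ copies of each letter, then $X\Pi Y$ is unchanged when $B$ is replaced by $\tilde B$.*

Indeed, $Xv_0$ and $Y^*v_0$ involve only the weights $\beta_i$ with $-j\le i\le j-1$. None of these indices is congruent to $j$ modulo $r$.

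**(β)** *No constant unitary conjugates $e^{sB}\Pi e^{-sB}$ to $e^{s\tilde B}\Pi e^{-s\tilde B}$ modulo $s^{2r+1}$.*

Indeed, such a unitary would commute with $\Pi$. It would therefore preserve the coefficient of $s^{2r}$ in
$$\operatorname{tr}(\Pi e^{sB}\Pi e^{-sB})=\langle e^{sB}v_0,v_0\rangle\langle e^{-sB}v_0,v_0\rangle .$$
This coefficient is
$$\Big(\prod_i\beta_i\Big)^2\left(\frac2{(2r)!}+\frac{(-1)^r}{(r!)^2}\right).$$
It is nonzero because $\binom{2r}r>2$, and it changes sign when $B$ is replaced by $\tilde B$.

### 6.3. Proof of Theorem C(a)

Take $\Omega=\mathbb D^2$ and $\mathcal I=(z_2^k)$, and let $\varepsilon>0$ be small. For $r\geq2$, the kernel $\tilde G$ is obtained from $G$ by replacing $B$ with $\tilde B$. At $p\in Z$, put $s=z_1-p_1$ and $t=\bar w_1-\bar p_1$.

**The case $r\ge2$, $k\le2$.** Take $\beta_i=\varepsilon\sqrt{i+1}$ for $0\le i<r$. Then
$$[B^*,B]=[\tilde B^*,\tilde B]=\varepsilon^2(1-r\Pi).$$
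Put $G=e^{\bar w_1B^*}e^{z_1B}$ and $V=e^{\bar p_1B^*}$. Direct multiplication gives
$$R_p^G=V\,C(s,t)\,V^{-1},\qquad C(s,t)=e^{-sB}e^{tB^*}e^{sB}e^{-tB^*}.$$
Since $G(p,p)=VV^*$, the map $V$ is unitary from the standard metric to the metric $G(p,p)^{-1}$.

By the Baker–Campbell–Hausdorff theorem, $\log C$ is a Lie series in $sB$ and $tB^*$ without linear terms. Its coefficient of $s^at^b$ is a universal linear combination of brackets
$$[X_1,[X_2,\dots[X_{a+b-2},[B^*,B]]\dots]],$$
where $a-1$ of the $X_i$ equal $B$ and $b-1$ equal $B^*$. By the formula for $[B^*,B]$ and (α), these brackets are the same for $B$ and $\tilde B$ when $a,b\le j+1$.

Hence $C=\tilde C$ modulo $(s^{j+2},t^{j+2})$. By Lemma 2.2, the localizations of order $j+2=N(k,r)-1$ are isomorphic at every $p\in Z$.

If $\mathcal Q\cong\tilde{\mathcal Q}$, Lemma 2.2 at $p=0$ would make $C$ and $\tilde C$ unitarily conjugate to any prescribed order. But
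$$\partial_s\partial_tC|_{t=0}=\varepsilon^2(1-r\,e^{-sB}\Pi e^{sB}),$$
so this contradicts (β).

The same kernels on $\mathbb D$, with $\mathcal I=0$, show that the order in Corollary B is optimal.

**The case $r\ge2$, $k\ge3$.** Take all $\beta_i=1$, so that $B$ and $\tilde B$ are unitary. Put
$$H(s,t)=e^{sB-tB^*}\,\Pi\,e^{-sB+tB^*},\qquad G=1+\varepsilon(z_2\bar w_2)^{k-1}H(z_1,\bar w_1).$$
For $p\in Z$ we have $G(z,p)=G(p,w)=1$, so $R_p^G=G$. Since $B$ is normal, $H(z_1,\bar w_1)=VH(s,t)V^{-1}$ with the unitary $V=e^{p_1B-\bar p_1B^*}$.

The localization of order $k+j=N(k,r)-1$ involves only the coefficients of $s^at^b$ in $H$ with $a,b\le j$. These agree for $B$ and $\tilde B$ by (α), so the localizations are isomorphic. If $\mathcal Q\cong\tilde{\mathcal Q}$, then $H(s,0)$ and $\tilde H(s,0)$ would be unitarily conjugate to any prescribed order. This contradicts (β).

**The case $r=1$.** Take $\tilde G=1$. Take $G=1+\varepsilon z_1\bar w_1$ if $k\le2$, and $G=1+\varepsilon(z_2\bar w_2)^{k-1}$ if $k\ge3$. By Lemma 2.2, the localizations of order $\max(k,2)-1$ are isomorphic everywhere on $Z$. Those of order $\max(k,2)$ differ at $0$, where $R^G_0=G$. ∎

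### 6.4. Proof of Theorem C(b)

Since $I$ is not primary, there are germs $f\notin I$ and $h\notin\sqrt I$ with $fh\in I$. Neither germ is a unit. Take a polydisc so small that $f$ and $h$ are holomorphic near its closure and $fh$ is a section of $\mathcal I$. Rescale it to $\mathbb D^m$.

Given $N$, put $g=h^N$. For small $\varepsilon>0$, compare
$$G=1+\varepsilon\big(f(z)\overline{g(w)}+g(z)\overline{f(w)}\big)\qquad\text{with}\qquad\tilde G=1 .$$

Let $p\in Z$. If $h(p)\ne0$, then $f_p\in\mathcal I_p$. If $h(p)=0$, then $g_p\in\mathfrak m_p^N$. In both cases $G\equiv1$ for the ideal $\mathcal I_p+\mathfrak m_p^N$. So $\mathcal Q_{p,N}\cong\tilde{\mathcal Q}_{p,N}$.

On the other hand, $f$ and $g$ are linearly independent modulo $I$. Indeed, if $af+bg\in I$, multiplying by $h$ gives $bh^{N+1}\in I$. Hence $b=0$, and then $a=0$. By Krull's theorem, they remain independent modulo $J=I+\mathfrak m_0^{N'}$ for large $N'$.

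Since $f(0)=g(0)=0$, we have $R_0^G=G$, and $G\not\equiv1$ for the ideal $J$. By Lemma 2.2, $\mathcal Q_{0,N'}\not\cong\tilde{\mathcal Q}_{0,N'}$. Hence $\mathcal Q\not\cong\tilde{\mathcal Q}$. ∎
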